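\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{A random-walk proof of matrix-weighted\\ Hardy--Campanato duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Yang and Yuan identified the dual of the matrix-weighted Hardy space
$H^p_W$, $0<p\le1$, with a Campanato space $\cL_{p,q,s,W}$. We give a short proof
from the definitions. The convolutions of any distribution with the dilates of a
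suitable bump form a martingale along a random walk. Stopping the walk produces
bounded atoms, whose size and cancellation follow from the same identity.
We also show that the original statement needs a restriction on $q$, and we find
the exact restriction. The theorem is thus proved in every case in which it is true.
\end{abstract}

\section{Introduction}

\subsection*{Definitions}

Fix $0<p\le1$ and an integer $s\ge s_0:=\lfloor n(1/p-1)\rfloor$. Let $\cP_s$
be the polynomials on $\R^n$ of degree at most $s$. Let $W$ be a locally
integrable, a.e.\ positive definite $m\times m$ matrix function, and put
$V=W^{1/p}$. We assume that $W\in A_p$, that is,
\[
[W]:=\sup_Q\,\esssup_{z\in Q}\fint_Q\|V(x)V(z)^{-1}\|^p\,dx<\infty,
\]
where $Q$ runs over cubes with sides parallel to the axes. The \emph{reducing
operators} $A_Q$ are positive definite matrices such that
$|A_Qv|^p\approx\fint_Q|Vv|^p$ for $v\in\mathbb C^m$; see \cite{FR}.
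Implicit constants may depend on $n,m,p,q,s,W$.

Write $D_t\varphi=t^{-n}\varphi(\cdot/t)$. With $N=\lfloor 2n/p\rfloor+1$
(we use only $N\ge s_0$), put
\begin{align*}
\|\varphi\|_{\cS_N}&=\sup_{|\alpha|\le N+1}\sup_x\,(1+|x|)^{N+n+1}|\partial^\alpha\varphi(x)|,\\
Mf(z)&=\sup\bigl\{|V(z)(D_t\varphi*f)(y)|:\ \varphi\in\cS,\
\|\varphi\|_{\cS_N}\le1,\ |y-z|<t\bigr\}.
\end{align*}
The Hardy space $H=H^p_W$ consists of the $f\in(\cS')^m$ with
$\|f\|_H:=\|Mf\|_{L^p}<\infty$. For $1\le q<\infty$, the Campanato space
$\cL_q=\cL_{p,q,s,W}$ consists of the $g\in(L^q_{\rm loc})^m$ with
\[
\|g\|_{\cL_q}:=\sup_Q\inf_{P\in\cP_s^m}|Q|^{1-1/p}
\Bigl(\fint_Q|A_Q^{-1}(g-P)|^q\Bigr)^{1/q}<\infty .
\]
Clearly $\|g\|_{\cL_1}\le\|g\|_{\cL_q}$.

A \emph{$Q$-block} is an integrable $\mathbb C^m$-valued function $a$ that
vanishes outside $Q$ and satisfies $\int a\pi=0$ for all $\pi\in\cP_s$. Let $\cT$
be the space of all continuous blocks. For every $q$, this is the test space
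$H^{p,q',s}_{W,\rm fin}\cap\mathcal C$ of \cite{CYY}. For $f\in\cT$ put
$L_g(f)=\int\langle f,g\rangle$, with the Hermitian product of $\mathbb C^m$.

\subsection*{The theorem, and a necessary correction}

The main theorem of Chen, Yang and Yuan \cite[Theorem 2.14]{CYY} states that
$g\mapsto L_g$ identifies $\cL_q/\cP_s^m$ with $H^*$ for every $q\in[1,\infty)$.
\emph{The surjectivity is false in this generality.} Take $n=m=p=1$ and
$g=W=|x|^{-1/2}$. The choice $P=0$ shows that $g\in\cL_1$, so $L_g$ is bounded.
Every function representing $L_g$ differs from $g$ by a polynomial, and hence is
not in $L^2_{\rm loc}$. So the statement fails for $q=2$.

To state the missing hypothesis, consider the reverse H\"older condition
\begin{equation}\label{RH}
\sup_Q\fint_Q\|VA_Q^{-1}\|^{p\rho}<\infty ,
\end{equation}
and let $r_W$ be the supremum of the $\rho$ for which it holds. The proof in
\cite{CYY} applies Lemma 2.21 of that paper to $L^{q'}$ atoms, and that lemma
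requires $q'>p\,r_W'$. We call $q\in[1,\infty)$ \emph{admissible} if \eqref{RH}
holds with $\rho=(q'/p)'$. Thus $q=1$ is admissible, and so is every $q$ with
$q'>p\,r_W'$.

\begin{theorem}\label{main}
Let $0<p\le1$, $s\ge s_0$, $W\in A_p$ and $1\le q<\infty$.
\begin{enumerate}
\item[(i)] $\cT$ is dense in $H$. For every $g\in\cL_q$, the functional $L_g$
extends boundedly to $H$, and $\|L_g\|\lesssim\|g\|_{\cL_q}$.
\item[(ii)] Suppose that $q$ is admissible. Then every $L\in H^*$ equals $L_g$ for
some $g\in\cL_q$, unique modulo $\cP_s^m$, and $\|g\|_{\cL_q}\lesssim\|L\|$.
\end{enumerate}
\end{theorem}

This covers every case reached by the argument of \cite{CYY}. The next result
settles all the others. Let $\cD(Q)$ be the family of dyadic subcubes of $Q$,
including $Q$. Put $B_Q=|Q|^{1/p-1}A_Q$ and
\[
\omega_Q=\|VA_Q^{-1}\|\quad\text{if }p=1,\qquad
\omega_Q=\sum_{R\in\cD(Q)}\|B_RB_Q^{-1}\|\,\mathbf 1_R\quad\text{if }p<1 .
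\]

\begin{theorem}\label{range}
For $1<q<\infty$, the conclusion of Theorem \ref{main}(ii) holds if and only if
$\sup_Q\fint_Q\omega_Q^q<\infty$. For $m=1$ and $W=|x|^{-\alpha}$ with
$0<\alpha<n$, it holds if and only if $q'>p\,r_W'=pn/(n-\alpha)$. In particular,
for each $p$ and each $q>1$ it fails for some $W\in A_p$.
\end{theorem}

\subsection*{Earlier proofs}

The scalar duality is classical; see \cite{FS,TW}, and \cite{GC} for weights.
I know of two proofs for matrix weights.
\begin{itemize}
\item The proof in \cite{CYY} imports from Bu, Chen, Yang and Yuan \cite{BCYY} the
atomic decomposition of $H^p_W$, a density theorem, and the equivalence of the
finite atomic quasi-norm with the $H^p_W$ quasi-norm. These rest on a
matrix-weighted Calder\'on--Zygmund decomposition, in the tradition of Coifman
\cite{Co} and Latter \cite{La}.
\item Chen, Yang, Yuan and Zeng \cite[Theorem 5.3]{CYYZ} treat variable exponents
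and the larger class $\mathcal A_{p(\cdot),\infty}$, which we do not consider.
Their atomic decomposition uses convex-body-valued maximal functions, convex-body
reducing operators, a refined Whitney decomposition and two preliminary density
results.
\end{itemize}
For the unweighted scalar atomic decomposition there are shorter routes.
Wilson's proof \cite{Wi} uses harmonic extensions and $L^2$ estimates. The example
above shows that $L^2$ atoms are not adequate here. Dekel, Kerkyacharian, Kyriazis
and Petrushev \cite{DKKP} obtain bounded atoms from a reproducing formula, a
Whitney cover and a case analysis of truncated sums.

\subsection*{What is new}

The main new point is the proof of Proposition \ref{dec}. Each atom is given by
one formula, \eqref{atom}. One identity, \eqref{stop}, gives its cancellation when
applied to a polynomial times $f$, and its size when applied to a Dirac mass.
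The construction works directly for every $f\in H$. It needs no
Calder\'on--Zygmund decomposition, no Whitney cover, no comparison of maximal
functions and no prior density theorem. It also produces finite sums when $f$ has
compact support, so the finite atomic theorem is not needed either.
The correction above and Theorem \ref{range} are also new, as far as I know.

The ingredients have a history. Cutting a martingale into atoms by stopping times
goes back to Herz \cite{He} and Bernard--Maisonneuve \cite{BM}. Probabilistic
proofs of Fefferman's duality, based on Brownian motion, are in \cite{Me}. Our
bump is the function of Jessen--Wintner \cite{JW} and Fabius \cite{Fa}, also known
as Rvachev's function. The polynomial projections, Lemma \ref{block} and the
Hahn--Banach step follow the usual scalar pattern \cite[Chapters III and IV]{St}.

We use no result of \cite{BCYY,CYY,CYYZ}. Besides textbook real and functional
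analysis, we need the Hardy--Littlewood maximal theorem and the scalar reverse
H\"older inequality \cite[Chapter V]{St}: if $\fint_Qw\le c\,\essinf_Qw$ for all
cubes, then $(\fint_Qw^\rho)^{1/\rho}\le C\fint_Qw$ for all cubes, with $\rho>1$
and $C$ depending only on $c$ and $n$.

Sections \ref{s2}--\ref{s4} prove Theorem \ref{main}. Section \ref{s5} is needed
only for Theorem \ref{range}.

\section{Elementary estimates}\label{s2}

By the definitions of $A_Q$ and $[W]$, for a.e.\ $z\in Q$ and every matrix or
vector $B$,
\begin{equation}\label{w1}
\|A_QB\|^p\approx\fint_Q\|VB\|^p\le[W]\,\|V(z)B\|^p .
\end{equation}
So the scalar reverse H\"older inequality applies to $\|VB\|^p$, uniformly in $B$.
Taking $B=A_Q^{-1}$ gives $r_W>1$. Hence \emph{some $q>1$ is admissible}.
Averaging \eqref{w1} over $z\in R$, and using $\int_R\le\int_Q$, we also get
\begin{equation}\label{w2}
\|A_QB\|\lesssim\|A_RB\|\lesssim(|Q|/|R|)^{1/p}\|A_QB\|\qquad(R\subset Q).
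\end{equation}

For $|z|<1$ we have $|V(z)f(\varphi)|\le\|\varphi\|_{\cS_N}Mf(z)$. Integrating
$p$th powers over a fixed cube in the unit ball gives
\begin{equation}\label{emb}
|f(\varphi)|\lesssim\|\varphi\|_{\cS_N}\|f\|_H\qquad(\varphi\in\cS).
\end{equation}
Next, fix $\psi\in C_c^\infty$. If $R\subset S$ are cubes, $y\in R$, and $R$ has
side at most $6t$, then
\begin{equation}\label{test}
|A_S(D_t\psi*f)(y)|\le C_\psi\essinf_RMf .
\end{equation}
Indeed, for $z\in R$ we have $(D_t\psi*f)(y)=(D_t\tilde\psi*f)(z)$, where
$\tilde\psi=\psi(\cdot+(y-z)/t)$ has bounded $\cS_N$ norm. Now apply \eqref{w1}
on $S$ at the point $z$.

For a $Q$-block $a$ and $1<r\le\infty$, put
$[a]_{Q,r}=|Q|^{1/p-1/r}\|A_Qa\|_{L^r}$.

\begin{lemma}\label{block}
Let $a$ be a $Q$-block.
\begin{enumerate}
\item[(a)] If $a$ is bounded, then
$|\int\langle a,g\rangle|\le[a]_{Q,\infty}\|g\|_{\cL_1}$ for all $g\in\cL_1$.
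\item[(b)] If $q$ is admissible, then $\|a\|_H\lesssim[a]_{Q,q'}$. In particular,
$\cT\subset H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $P\in\cP_s^m$ we have
$\int\langle a,g\rangle=\int_Q\langle A_Qa,A_Q^{-1}(g-P)\rangle$.

(b) Put $b=A_Qa$ and $w=\|VA_Q^{-1}\|^p$. Define $b^*$ like $Mb$, but with $V=I$.
Then $(Ma)^p\le w\,(b^*)^p$, and $b^*$ is dominated by the Hardy--Littlewood
maximal function of $|b|$. By \eqref{w2}, $w\lesssim\|VA_{3Q}^{-1}\|^p$.
H\"older's inequality, admissibility and the maximal theorem give
\[
\int_{3Q}(Ma)^p\lesssim|Q|^{1-p/q'}\|b^*\|_{L^{q'}}^p\lesssim[a]_{Q,q'}^p .
\]
If $\|\varphi\|_{\cS_N}\le1$, $|y-z|<t$ and $|\alpha|=s_0+1$, then
\[
|(\partial^\alpha D_t\varphi)(y-x)|\le(t+|y-x|)^{-n-s_0-1}\le|z-x|^{-n-s_0-1}.
\]
Subtracting a Taylor polynomial in $x\in Q$, we obtain
$b^*\lesssim3^{-j(n+s_0+1)}\fint_Q|b|$ on $3^{j+1}Q\setminus3^jQ$ for $j\ge1$.
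Also $\int_{3^{j+1}Q}w\lesssim3^{jn}|Q|$, by \eqref{w1} and \eqref{w2}. Since
$p(n+s_0+1)>n$, summing over $j$ gives
$\int_{(3Q)^c}(Ma)^p\lesssim|Q|(\fint_Q|b|)^p\le[a]^p_{Q,q'}$.
\end{proof}

\section{Atoms from a random walk}\label{s3}

For a test function $\psi$, write $\psi_k=2^{kn}\psi(2^k\cdot)$. Let $\cD_k$ be
the half-open dyadic cubes of side $2^{-k}$, and let $Q_k(x)$ be the one that
contains $x$.

Fix $f\in H$. Give each dyadic cube $Q$ a \emph{label} $\lambda(Q)$: the least
element of $\{0\}\cup\{2^j:j\in\mathbb Z\}$ that is at least $\essinf_{3Q}Mf$.
Write $\lambda_k(x)=\lambda(Q_k(x))$. Then
\begin{equation}\label{nest}
|x-y|_\infty\le2^{-k}\quad\Longrightarrow\quad
3Q_k(x)\subset3Q_{k-1}(y)\quad\Longrightarrow\quad\lambda_{k-1}(y)\le\lambda_k(x).
\end{equation}
To check the inclusion, take one coordinate and put $\ell=2^{-k}$. If
$Q_{k-1}(y)=[c,c+2\ell)$, then $Q_k(x)\subset[c-\ell,c+3\ell)$, so
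$3Q_k(x)\subset[c-2\ell,c+4\ell)$.

Let $\cJ$ be the family of dyadic cubes whose label is larger than that of their
grandparent, and hence at least twice as large. The sequence $\lambda_k$ is
nondecreasing and $\lambda_k\le2Mf$ a.e. Therefore, by telescoping,
\begin{equation}\label{pack}
\sum_{Q\in\cJ}\lambda(Q)^p|Q|\lesssim
\int\sum_{k\in\mathbb Z}(\lambda_k^p-\lambda_{k-2}^p)\lesssim\|f\|_H^p .
\end{equation}
Moreover $\lambda_{-K}\le2^{1-Kn/p}\|f\|_H$, so dominated convergence gives
\begin{equation}\label{top}
\varepsilon_K^p:=\sum_{Q\in\cD_{-K}}\lambda(Q)^p|Q|=\int\lambda_{-K}^p
\longrightarrow0\qquad(K\to\infty).
\end{equation}

\begin{proposition}\label{dec}
There is $\Phi\in C_c^\infty$ with $\int\Phi=1$, independent of $f$, such that for
every integer $K\ge1$,
\begin{equation}\label{sum}
\Phi_K*f-\Phi_{-K}*f=\sum_{Q\in\cJ\cup\cD_{-K}}a_Q^K ,
\end{equation}
where $a_Q^K$ is a $3Q$-block and $|A_{3Q}a_Q^K|\lesssim\lambda(Q)$ uniformly in
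$K$. The sum is locally finite, and it is finite if $f$ has compact support.
\end{proposition}

\begin{proof}
\emph{The walk.} Let $U_j$, $j\in\mathbb Z$, be independent and uniformly
distributed on $[-2^{-j},2^{-j}]^n$. Let $\phi$ be the density of
$\sum_{j\ge1}U_j$. It is even, nonnegative and supported in $[-1,1]^n$. It is
smooth, because its Fourier transform
$\prod_{i=1}^n\prod_{j\ge1}\frac{\sin(2^{-j}\xi_i)}{2^{-j}\xi_i}$ decays faster
than every power. Since $\phi_k$ is the density of $\sum_{j>k}U_j$, every
distribution $F$ satisfies
\begin{equation}\label{mart}
(\phi_k*F)(y)=\mathbb E\,(\phi_{k+1}*F)(y+U_{k+1}).
\end{equation}
Start at a point $X_{-K}\in\R^n$, and put $X_k=X_{k-1}+U_k$ for $-K<k\le K$.
Give the paths the measure $\nu$ that is the product of Lebesgue measure for
$X_{-K}$ and the law of the steps. By translation invariance, each $X_k$ is
distributed according to Lebesgue measure.

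\smallskip
\emph{Local pieces of $f$.} Let $e_0=1,e_1,\dots$ be a real orthonormal basis of
$\cP_s$ in $L^2(\phi\,dx)$. Put $\psi^i=e_i\phi$, $\check\psi^i(x)=\psi^i(-x)$, and
\[
u_k(y,x)=\sum_i(\check\psi^i_k*f)(y)\,\psi^i_k(x-y),\qquad
\Phi=\sum_i\psi^i*\check\psi^i .
\]
Since $\int\psi^i=\delta_{i0}$, we have $\int\Phi=1$. We use three properties:
\begin{align}
\int u_k(y,x)\,dy&=(\Phi_k*f)(x),\label{P1}\\
\int u_k(y,x)\pi(x)\,dx&=(\phi_k*(\pi f))(y)&&(\pi\in\cP_s),\label{P2}\\
|A_Su_k(y,x)|&\lesssim\lambda(R)\,\phi_k(y-x)
&&(R\in\cD_k\cup\cD_{k-1},\ y\in3R\subset S).\label{P3}
\end{align}
The first is immediate. For \eqref{P2} it suffices to take
$\pi=e_i(2^k(\cdot-y))$, and then both sides equal $(\check\psi^i_k*f)(y)$.
Property \eqref{P3} follows from \eqref{test} and $|\psi^i|\lesssim\phi$.

\smallskip
\emph{Stopping.} By \eqref{nest}, along each path the cubes $3Q_k(X_k)$ are nested
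and the labels $\lambda_k(X_k)$ are nondecreasing. Call $k\in\{-K,\dots,K-1\}$ a
\emph{start} if $k=-K$ or $\lambda_k(X_k)>\lambda_{k-1}(X_{k-1})$.
For $Q\in\cD_k$ with $-K\le k<K$, let $E_Q$ be the set of paths for which $k$ is a
start and $X_k\in Q$. On $E_Q$, let $\tau$ be the next start, or $K$ if there is
none. Define
\begin{equation}\label{atom}
a_Q^K(x)=\int_{E_Q}\bigl[u_\tau(X_\tau,x)-u_k(X_k,x)\bigr]\,d\nu .
\end{equation}
The integrand is bounded and $\nu(E_Q)\le|Q|$. For cubes of all other generations
put $a_Q^K=0$.

All the bumps $\psi^i_j(\cdot-X_j)$ that occur in \eqref{atom} are supported in
$3Q_j(X_j)\subset3Q$. So $a_Q^K$ vanishes outside $3Q$, and it vanishes identically
if $3Q$ misses the support of $f$. This proves the finiteness assertions.

If $k>-K$ and some path lies in $E_Q$, then \eqref{nest} gives
\[
\lambda_{k-2}(X_k)\le\lambda_{k-1}(X_{k-1})<\lambda_k(X_k),
\]
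so $Q\in\cJ$. On each path, the brackets in \eqref{atom} for successive starts
add up to $u_K(X_K,x)-u_{-K}(X_{-K},x)$. Integrating this and using \eqref{P1}
gives \eqref{sum}.

\smallskip
\emph{Cancellation and size.} For $k\le j<K$, the set $E_Q\cap\{\tau>j\}$ depends
only on the path up to time $j$. By \eqref{mart}, the increment
$(\phi_{j+1}*F)(X_{j+1})-(\phi_j*F)(X_j)$ has integral zero over this set.
Summing over $j$ gives the optional stopping identity
\begin{equation}\label{stop}
\int_{E_Q}(\phi_\tau*F)(X_\tau)\,d\nu=\int_{E_Q}(\phi_k*F)(X_k)\,d\nu .
\end{equation}
Take $F=\pi f$ with $\pi\in\cP_s$. By \eqref{P2}, the identity says that
$\int a_Q^K\pi=0$.

For the size, note that $R=Q_{\tau-1}(X_{\tau-1})$ still has the label
$\lambda(Q)$, and that $X_\tau\in3R\subset3Q$. Apply \eqref{P3} to both terms of
\eqref{atom}, and then \eqref{stop} with $F=\delta_x$:
\begin{align*}
|A_{3Q}a_Q^K(x)|
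&\lesssim\lambda(Q)\int_{E_Q}\bigl[\phi_\tau(X_\tau-x)+\phi_k(X_k-x)\bigr]\,d\nu\\
&=2\lambda(Q)\int_{E_Q}\phi_k(X_k-x)\,d\nu
\le2\lambda(Q)\int_{\R^n}\phi_k=2\lambda(Q).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\paragraph{Boundedness.}
It suffices to treat $g\in\cL_1$. Let $f\in\cT$. The sum \eqref{sum} is finite, so
Lemma \ref{block}(a), \eqref{pack}, \eqref{top} and $\ell^p\subset\ell^1$ give
\[
|L_g(\Phi_K*f)-L_g(\Phi_{-K}*f)|\lesssim(\|f\|_H+\varepsilon_K)\,\|g\|_{\cL_1}.
\]
Let $K\to\infty$. Then $\Phi_K*f\to f$ uniformly, with supports in a fixed compact
set, so $L_g(\Phi_K*f)\to L_g(f)$. The function $\Phi_{-K}*f$ is a block on a cube
$S$ of side $\approx2^K$ centred at $0$. It is $O(2^{-K(n+s+1)})$ by Taylor's
formula and the cancellation of $f$, and $\|A_S\|\lesssim1$ by \eqref{w2}. Hence
$[\Phi_{-K}*f]_{S,\infty}=O(2^{K(n/p-n-s-1)})\to0$, and so
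$L_g(\Phi_{-K}*f)\to0$. Therefore $|L_g(f)|\lesssim\|f\|_H\|g\|_{\cL_1}$.

\paragraph{Density.}
Let $f\in H$. If $|x|\le2^{K-1}$ and $Q=Q_{-K}(x)$, then $3Q\supset[-1,1]^n$.
So \eqref{w2} and \eqref{test} give
\[
|(\Phi_{-K}*f)(x)|\lesssim|Q|^{1/p}|A_{3Q}(\Phi_{-K}*f)(x)|
\lesssim|Q|^{1/p}\lambda(Q)\le\varepsilon_K .
\]
Thus the left side of \eqref{sum} tends to $f$ when tested against any
$\varphi\in C_c^\infty$.

Choose a diagonal subsequence of the $K$ along which $a_Q^K$ converges weak$^*$ in
$L^\infty$ for each $Q\in\cJ$. The limit $a_Q$ is a $3Q$-block with the same bound.
By Lemma \ref{block}(b), both $a_Q^K$ and $a_Q$ have $H$ quasi-norm
$\lesssim\lambda(Q)|Q|^{1/p}$. By \eqref{emb}, the terms of \eqref{sum} outside
$\cJ$ contribute $O(\varepsilon_K)$ when tested against $\varphi$. By
\eqref{pack}, dominated convergence applies to the terms in $\cJ$. Hence
\[
f(\varphi)=\sum_{Q\in\cJ}a_Q(\varphi).
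\]
By \eqref{emb}, this extends to all $\varphi\in\cS$. So for finite
$\mathcal F\subset\cJ$ we have
$M(f-\sum_{\mathcal F}a_Q)\le\sum_{\cJ\setminus\mathcal F}Ma_Q$, and \eqref{pack}
shows that $\sum_{\cJ}a_Q$ converges to $f$ in $H$. Finally, the mollifications of
$a_Q$ lie in $\cT$. They converge to $a_Q$ in $H$, by Lemma \ref{block}(b) on the
cube $4Q$ with an admissible $q>1$. This proves (i).

\paragraph{Representation.}
If a function $g\in L^1(Q)^m$ annihilates all continuous $Q$-blocks, then its
distributional derivatives of order $s+1$ vanish inside $Q$. So it agrees a.e.\
on $Q$ with an element of $\cP_s^m$. This gives uniqueness, even among locally
integrable functions.

For existence we may assume $q>1$, because some $q>1$ is admissible and
$\cL_q\subset\cL_1$. Let $L\in H^*$. By Lemma \ref{block}(b),
$|L(a)|\lesssim\|L\|\,[a]_{Q,q'}$ for all $Q$-blocks $a\in L^{q'}$. The
Hahn--Banach and Riesz theorems give a function $g_Q$ on $Q$ such that
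$L(a)=\int\langle a,g_Q\rangle$ for these blocks, and
\[
|Q|^{1-1/p}\Bigl(\fint_Q|A_Q^{-1}g_Q|^q\Bigr)^{1/q}\lesssim\|L\| .
\]
After adding polynomials, the functions belonging to the cubes $[-j,j]^n$,
$j\ge1$, extend one another and define a function $g$ on $\R^n$. On each cube $Q$
we have $g-g_Q\in\cP_s^m$, so $\|g\|_{\cL_q}\lesssim\|L\|$. Finally $L=L_g$ on
$\cT$, and hence on $H$. This proves (ii). \qed

\section{The exact range of $q$: proof of Theorem \ref{range}}\label{s5}

By Theorem \ref{main} with $q=1$, every functional has a representative in $\cL_q$
if and only if $\cL_q=\cL_1$. In that case the two seminorms are equivalent, by
the open mapping theorem. (Both spaces are complete modulo $\cP_s^m$: a Cauchy
sequence, normalized to be orthogonal to $\cP_s^m$ on the unit cube, converges in
$L^q_{\rm loc}$.) So we must decide when $\cL_q=\cL_1$.

We use the bound $\sup_Q|P|\lesssim\fint_Q|P|$ for $P\in\cP_s^m$, and the identity
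$\|AB\|=\|BA\|$ for Hermitian matrices. Apply the first to $B_Q^{-1}P$, where $P$
is a best approximation in the definition of $\cL_q$. It shows that
\emph{if $\cL_q=\cL_1$}, then
\begin{equation}\label{self}
\Bigl(\fint_Q|B_Q^{-1}g|^q\Bigr)^{1/q}\lesssim\|g\|_{\cL_1}+\fint_Q|B_Q^{-1}g| .
\end{equation}

\paragraph{The case $p=1$.}
Here the condition on $\omega_Q$ is admissibility, so it is sufficient.
Conversely, let $g=Ve$ with $e$ a coordinate vector. Then
$\fint_Q|A_Q^{-1}g|\lesssim1$ for all $Q$, so \eqref{self} gives
$\fint_Q|A_Q^{-1}Ve|^q\lesssim1$. Now sum over $e$.

\paragraph{Sufficiency for $p<1$.}
This is the usual telescoping argument. Let $\|g\|_{\cL_1}<1$ and fix $Q$. For
$R\in\cD(Q)$ choose $P_R\in\cP_s^m$ with $\fint_R|B_R^{-1}(g-P_R)|\le1$. Then
$\fint_R|B_Q^{-1}(g-P_R)|\le\beta_R:=\|B_RB_Q^{-1}\|$. For a child $R'$ of $R$, it
follows that
\[
\sup_{R'}|B_Q^{-1}(P_{R'}-P_R)|\lesssim\beta_R+\beta_{R'} .
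\]
Let $x\in Q$ be a Lebesgue point of $g$ with $\omega_Q(x)<\infty$. As $R$ shrinks
to $x$ we have $\beta_R\to0$, and hence
$|P_R(x)-g(x)|\lesssim\fint_R|P_R-g(x)|\to0$. Summing along the cubes that contain
$x$ gives $|B_Q^{-1}(g-P_Q)(x)|\lesssim\omega_Q(x)$. Thus $g\in\cL_q$.

\paragraph{Necessity for $p<1$.}
For every $h\ge0$,
\begin{equation}\label{carl}
\sum_{R\in\cD(Q)}|R|^{1/p}\essinf_Rh\lesssim\|h\|_{L^p(Q)} .
\end{equation}
Indeed, if $\|h\|_{L^p(Q)}=1$, then $\essinf_Rh\le|R|^{-1/p}$. So the left side is
at most
\[
\int_Q\sum_{R\ni x}\min\bigl(|R|^{1/p-1}h(x),\,|R|^{-1}\bigr)\,dx\lesssim\int_Qh^p=1 .
\]
Here we split the sum at $|R|=h(x)^{-p}$ into two geometric series, as in
Hedberg's argument \cite{Hed}.

Fix $0\le\eta\in C_c^\infty$ with $\eta\ge1$ on $[-\frac12,\frac12]^n$. For a cube
$R$ with centre $c$ and side $\ell$, put $\eta_R=\eta((\cdot-c)/\ell)$. Given a
finite family $\mathcal F\subset\cD(Q)$ and unit vectors $v_R$, let
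\[
g=\sum_{R\in\mathcal F}\eta_RB_Rv_R .
\]
By \eqref{test} and \eqref{carl},
$|L_g(f)|\lesssim\sum_R|R|^{1/p}\essinf_RMf\lesssim\|f\|_H$ for $f\in\cT$. So
$\|g\|_{\cL_1}\lesssim1$, by Theorem \ref{main}. Next, \eqref{w1} and \eqref{carl}
with $h=\|VA_Q^{-1}\|$ give
\[
\fint_Q|B_Q^{-1}g|\lesssim|Q|^{-1/p}\sum_R|R|^{1/p}\|A_RA_Q^{-1}\|\lesssim1 .
\]
Hence $\fint_Q|B_Q^{-1}g|^q\lesssim1$ by \eqref{self}. Given a coordinate vector
$e$, choose $v_R$ in the direction of $B_RB_Q^{-1}e$. Then
\[
|B_Q^{-1}g|\ge\langle B_Q^{-1}g,e\rangle=\sum_{R\in\mathcal F}\eta_R\,|B_RB_Q^{-1}e| .
\]
Let $\mathcal F$ increase to $\cD(Q)$ and sum over $e$. This gives
$\fint_Q\omega_Q^q\lesssim1$.

\paragraph{Power weights.}
The scalar $A_1$ weight $W=|x|^{-\alpha}$ has $r_W=n/\alpha$. So $q$ is admissible
when $q'>pn/(n-\alpha)$. On $Q=[0,1)^n$ we have
$\omega_Q(x)\gtrsim|x|^{(n-\alpha)/p-n}$. This is clear for $p=1$. For $p<1$, keep
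only the term of the smallest cube $[0,2^{-k})^n$ that contains $x$. This power of
$|x|$ is not in $L^q(Q)$ when $q'\le pn/(n-\alpha)$. For given $p$ and $q>1$, that
inequality holds once $\alpha$ is close enough to $n$. \qed

\begin{thebibliography}{99}\small

\bibitem{BM} A. Bernard and B. Maisonneuve, D\'ecomposition atomique de
martingales de la classe $H^1$, \emph{S\'eminaire de Probabilit\'es} 11 (1977),
303--323.

\bibitem{BCYY} F. Bu, Y. Chen, D. Yang and W. Yuan, Maximal function and atomic
characterizations of matrix-weighted Hardy spaces with their applications to
boundedness of Calder\'on--Zygmund operators, arXiv:2501.18800.

\bibitem{CYY} Y. Chen, D. Yang and W. Yuan, Matrix-weighted Campanato spaces:
duality and Calder\'on--Zygmund operators, arXiv:2508.15195 (August 2025).

\bibitem{CYYZ} Y. Chen, D. Yang, W. Yuan and Z. Zeng, Atomic characterization and
its applications of matrix-weighted variable Hardy spaces, arXiv:2605.20597.

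\bibitem{Co} R. R. Coifman, A real variable characterization of $H^p$,
\emph{Studia Math.} 51 (1974), 269--274.

\bibitem{DKKP} S. Dekel, G. Kerkyacharian, G. Kyriazis and P. Petrushev, A new
proof of the atomic decomposition of Hardy spaces, arXiv:1409.0419.

\bibitem{Fa} J. Fabius, A probabilistic example of a nowhere analytic
$C^\infty$-function, \emph{Z. Wahrsch. Verw. Gebiete} 5 (1966), 173--174.

\bibitem{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables,
\emph{Acta Math.} 129 (1972), 137--193.

\bibitem{FR} M. Frazier and S. Roudenko, Matrix-weighted Besov spaces and
conditions of $A_p$ type for $0<p\le1$, \emph{Indiana Univ. Math. J.} 53 (2004),
1225--1254.

\bibitem{GC} J. Garc\'{\i}a-Cuerva, Weighted $H^p$ spaces,
\emph{Dissertationes Math.} 162 (1979).

\bibitem{Hed} L. I. Hedberg, On certain convolution inequalities,
\emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

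\bibitem{He} C. Herz, $H_p$-spaces of martingales, $0<p\le1$,
\emph{Z. Wahrsch. Verw. Gebiete} 28 (1974), 189--205.

\bibitem{JW} B. Jessen and A. Wintner, Distribution functions and the Riemann zeta
function, \emph{Trans. Amer. Math. Soc.} 38 (1935), 48--88.

\bibitem{La} R. H. Latter, A characterization of $H^p(\R^n)$ in terms of atoms,
\emph{Studia Math.} 62 (1978), 93--101.

\bibitem{Me} P.-A. Meyer, Le dual de $H^1(\R^\nu)$: d\'emonstrations
probabilistes, \emph{S\'eminaire de Probabilit\'es} 11 (1977), 132--195.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{TW} M. H. Taibleson and G. Weiss, The molecular characterization of
certain Hardy spaces, \emph{Ast\'erisque} 77 (1980), 67--149.

\bibitem{Wi} J. M. Wilson, On the atomic decomposition for Hardy spaces,
\emph{Pacific J. Math.} 116 (1985), 201--207.

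\end{thebibliography}
\end{document}
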